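# Type III₁ for the Connes–Marcolli and Bost–Connes systems via Riemann sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neshveyev proved that the critical KMS states of the Connes–Marcolli GL₂-system, and of the Bost–Connes systems of number fields, have type III₁. We prove both theorems by one short argument, consisting of a convolution identity and a Riemann sum. It uses no equidistribution of Hecke points, no prime number theorem and no earlier ergodicity result. The same argument shows that the multiplicative group of a central simple algebra over a number field acts ergodically on the adeles of the algebra. This answers a question of Neshveyev.

## 1. Introduction

Let $K$ be a number field, with adeles $\mathbb A$ and finite adeles $\mathbb A_f$. For a finite place $v$ and a real $s>n-1$, define a measure on $M_n(K_v)$ by
$$
d\mu_{s,v}(x)=c\,|\det x|_v^{\,s-n}\,dx,\qquad \mu_{s,v}(M_n(\mathcal O_v))=1 .
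$$
It satisfies $\mu_{s,v}(gZ)=|\det g|_v^s\,\mu_{s,v}(Z)$, which is how these measures are specified in [N2]. Let $\mu_{s,f}=\prod_v\mu_{s,v}$ be the product measure on $M_n(\mathbb A_f)$. Write $\mathcal G=\mathrm{Gal}(K^{ab}/K)$, and let $\mathrm{rec}\colon\mathbb A^\times\to\mathcal G$ be the Artin map.

**Theorem A** (Neshveyev [N2, Theorems 3.1 and 2.1]).

1. *Let $K=\mathbb Q$ and $1<\beta\le2$. The action of $\mathrm{GL}_2(\mathbb Q)$ on $(\mathrm{PGL}_2(\mathbb R)\times M_2(\mathbb A_f),\ \mathrm{Haar}\times\mu_{\beta,f})$ is ergodic of type III₁. The KMS$_\beta$-state of the Connes–Marcolli system has type III₁.*
2. *Let $K$ be any number field and $0<\beta\le1$. The action $j(\sigma,m)=(\sigma\,\mathrm{rec}(j)^{-1},jm)$ of the ideal group $\mathbb A_f^\times/\hat{\mathcal O}^\times$ on $(\mathcal G\times_{\hat{\mathcal O}^\times}\mathbb A_f,\ \mathrm{Haar}\times\mu_{\beta,f})$ is ergodic of type III₁. The KMS$_\beta$-state of the Bost–Connes system of $K$ has type III₁.*

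The states are those defined by the measures $\mu_{\beta,f}$. They are the only KMS$_\beta$-states by [LLN1, LLN2], but we do not use this fact.

### Previous proofs

Part 2 for $K=\mathbb Q$ is due to Bost and Connes [BC]; see also [Bl, N1].

The only proof of part 1 that I know is the one in [N2]. It starts from the ergodicity theorem of Laca, Larsen and Neshveyev [LLN1] and then computes the ratio set. The computation uses pairs of primes supplied by the prime number theorem, the Clozel–Oh–Ullmo theorem on equidistribution of Hecke points [COU], and estimates for truncated Hecke operators. Abouamal [A] follows the same route for $\mathrm{GSp}_4$.

The proof of part 2 in [N2] uses the ergodicity theorem of [LLN2] and the prime ideal theorem. Lagarias and Neshveyev [LN] later proved that $K^\times$ acts ergodically on $\mathbb A$ with Haar measure, for every global field. For number fields they use equidistribution of prime ideals, which rests on the non-vanishing of Hecke $L$-functions on the line $\operatorname{Re}s=1$.

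### What is new

Let $B$ be a central simple $K$-algebra of dimension $n^2$, and let $\Lambda\subset B$ be an order. Fix a finite set $S_0$ of places, containing the infinite ones, outside which we can identify $\Lambda_v\subset B_v$ with $M_n(\mathcal O_v)\subset M_n(K_v)$. On $B_{\mathbb A}=B\otimes_K\mathbb A$, let $\mu_\beta$ be the product of the measures $\mu_{\beta,v}$ for $v\notin S_0$ and of additive Haar measures for $v\in S_0$.

**Theorem B.** *For $n-1<\beta\le n$, the action of $B^\times$ on $(B_{\mathbb A},\mu_\beta)$ by left multiplication is ergodic.*

We prove this directly in §§3–5. Theorem A follows formally from the cases $B=M_2(\mathbb Q)$ and $B=K$ (§6).

Since $\mu_n$ is Haar measure, Theorem B also answers the question in [N2, Remark 3.7(ii)]. To my knowledge, that question had been settled only for $M_2(\mathbb Q)$ [N2] and for $n=1$ [LN]. The generality costs nothing, and a reader interested only in the GL₂-system may take $B=M_2(\mathbb Q)$, $\Lambda=M_2(\mathbb Z)$ and $S_0=\{\infty\}$ throughout.

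The idea is as follows. For $s>n$ the measure $\mu_s$ lives on the group $B_{\mathbb A}^\times$. There the action is proper, so integrals of invariant functions can be unfolded. As $s\downarrow n$, the unfolded sums become Riemann sums. The critical measure $\mu_\beta$ does not live on the group, but it has $\mu_s$ as a convolution factor, with a cofactor bounded uniformly in $s$. This carries the Riemann sum estimate over to $\mu_\beta$.

Several ingredients are borrowed. The unfolding is that of Tate [T] and Godement–Jacquet [GJ]. Zeta-weighted averages over finite sets of primes were used to prove ergodicity in [N1, LLN1]. The count of generating tuples in Lemma 1 is familiar from Cohen–Lenstra [CL]. For $n=1$ that lemma is the classical factorization of geometric laws. The link between type III₁ and ergodicity on $M_2(\mathbb A)$ comes from [LLN1, Remark 4.9], and [N2] uses it in the opposite direction.

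## 2. Notation and standard facts

Put $\Gamma=B^\times$, $G_v=B_v^\times$ and $G=B_{\mathbb A}^\times$. For $y\in G_v$, let $|y|$ be the normalized absolute value of the reduced norm of $y$. For $y\in G$, let $|y|=\prod_v|y_v|$, and put $G^1=\{y\in G:|y|=1\}$.

Write $dx$ for additive and $d^\times y$ for multiplicative Haar measures. We normalize them so that $B_{\mathbb A}/B$, and $\Lambda_v^\times$ for $v\notin S_0$, have volume $1$. The group $G_v$ is open and conull in $B_v$, and on it $dx$ is proportional to $|x|^nd^\times x$.

We use the following classical facts.

* **(F1)** $B$ is discrete and cocompact in $B_{\mathbb A}$. Multiplication by $y\in G$ on either side scales $dx$ by $|y|^n$. See [W].
* **(F2)** $\Gamma$ is a discrete subgroup of $G^1$ of finite covolume [Bo, §5]. For $M_2(\mathbb Q)$ this amounts to the finiteness of the area of $\mathrm{SL}_2(\mathbb Z)\backslash\mathbb H$. For $B=K$ it is the compactness of the norm-one idele class group.
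* **(F3)** The Dedekind zeta function of $K$ has a simple pole at $1$. See [W].

Let $v\notin S_0$ have residue field of size $q_v$. The map $y\Lambda_v^\times\mapsto L=y\mathcal O_v^n$ identifies $(\Lambda_v\cap G_v)/\Lambda_v^\times$ with the set of finite-index submodules of $\mathcal O_v^n$, and $|y|=[\mathcal O_v^n:L]^{-1}$. Counting Hermite normal forms gives
$$
\zeta_v(s):=\int_{\Lambda_v\cap G_v}|y|^s\,d^\times y=\prod_{i=0}^{n-1}(1-q_v^{\,i-s})^{-1}\qquad(s>n-1).
$$
So the restriction of $\mu_{s,v}$ to $\Lambda_v$ is the probability measure
$$
m_{s,v}=\zeta_v(s)^{-1}\,1_{\Lambda_v}(y)\,|y|^s\,d^\times y .
$$

For a finite set of places $S\supset S_0$, a subscript $S$ denotes the product over $v\in S$, and a superscript $S$ the (restricted) product over $v\notin S$. Thus $m_s^S$ is a probability measure on the compact ring $\Lambda^S$. For $s>n$ the product $\zeta^S(s)$ converges, and
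$$
m_s^S=\zeta^S(s)^{-1}\,1_{\Lambda^S}(y)\,|y|^s\,d^\times y\qquad(y\in G^S),\tag{1}
$$
because the two sides have the same finite-dimensional marginals. Keeping only the factors with $i=n-1$ and using (F3), we get
$$
\liminf_{s\downarrow n}\,(s-n)\,\zeta^S(s)>0.\tag{2}
$$

Finally, $m*\kappa$ denotes the image of $m\times\kappa$ under $(y,z)\mapsto yz$, and $\|\kappa\|$ is the total variation norm.

## 3. A convolution identity

**Lemma 1.** *Let $n-1<\beta\le n$ and let $S\supset S_0$ be finite. There is a constant $C$ such that for every $s>n$ there is a signed measure $\kappa_s$ on $\Lambda^S$ with*
$$
m_\beta^S=m_s^S*\kappa_s,\qquad\|\kappa_s\|\le C .
$$

*Proof.* Fix $v\notin S$, and write $q=q_v$ and $t=q^{\beta-s}\in(0,1)$. For $z\in\Lambda_v$, let $k(z)$ be the corank of the reduction of $z$ in $M_n(\mathbb F_q)$. Put
$$
w(z)=\prod_{i=0}^{k(z)-1}(1-q^it),\qquad \kappa_{s,v}=\zeta_v(s)\,w\cdot m_{\beta,v}.
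$$
For $n=2$ the weight $w$ takes the values $1$, $1-t$ and $(1-t)(1-qt)$.

*The local identity.* For a finite $\mathcal O_v$-module $H$, let $\ell(H)$ be its length and let $k(H)=\dim_{\mathbb F_q}H/\mathfrak p_vH$. Every finite $\mathcal O_v$-module $A$ satisfies
$$
\sum_{H\subset A}t^{\ell(A/H)}\prod_{i=0}^{k(H)-1}(1-q^it)=1,\tag{3}
$$
where the sum is over submodules. As the left side is a polynomial in $t$, it suffices to check this for $t=q^{-d}$, $d=1,2,\dots$.

Choose $d$ independent uniform elements of $A$. They all lie in $H$ with probability $q^{-d\ell(A/H)}$. Given that they do, they generate $H$ exactly when they span $H/\mathfrak p_vH$, which has probability $\prod_{i<k(H)}(1-q^{i-d})$. They generate exactly one submodule, so (3) holds.

Now let $x\in\Lambda_v\cap G_v$ and $A=\mathcal O_v^n/x\mathcal O_v^n$. The cosets $y\Lambda_v^\times$ for which both $y$ and $y^{-1}x$ lie in $\Lambda_v$ correspond bijectively to the submodules $H=y\mathcal O_v^n/x\mathcal O_v^n$ of $A$. Under this correspondence $|y|^{s-\beta}=t^{\ell(A/H)}$ and $k(y^{-1}x)=k(H)$. Hence (3) says that
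$$
\int_{\{y\in G_v:\ y,\ y^{-1}x\in\Lambda_v\}}|y|^s\;w(y^{-1}x)\,|y^{-1}x|^\beta\,d^\times y=|x|^\beta .
$$
This is the identity $m_{s,v}*\kappa_{s,v}=m_{\beta,v}$. In particular, $\kappa_{s,v}$ has total mass $1$.

*The local bound.* The weight $w(z)$ can be negative only if $k=k(z)\ge2$, and always $|w(z)|\le q^{k(k-1)/2}$.

Counting echelon forms shows that $\mathbb F_q^n$ has at most $\binom nk q^{k(n-k)}$ subspaces of codimension $k$. The matrices whose reduction has image inside a given such subspace form a set $h\Lambda_v$ with $|h|=q^{-k}$. This set has $m_{\beta,v}$-measure $q^{-k\beta}$.

Put $\alpha=\beta-n+1>0$. Since $\zeta_v(s)\le2^n$, the negative part of $\kappa_{s,v}$ has mass at most
$$
2^n\sum_{k=2}^n\binom nk q^{\,k(k-1)/2+k(n-k)-k\beta}
=2^n\sum_{k=2}^n\binom nk q^{-k(k-1)/2-k\alpha}
\le4^nq^{-1-2\alpha}.
$$
As the total mass is $1$, it follows that
$$
\prod_{v\notin S}\|\kappa_{s,v}\|\le C:=\prod_{v\notin S}\bigl(1+2\cdot4^nq_v^{-1-2\alpha}\bigr)<\infty .
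$$

*The product.* Integration against finite products of the $\kappa_{s,v}$ therefore defines a functional of norm at most $C$ on the continuous functions on $\Lambda^S$ that depend on finitely many coordinates. These functions are dense in $C(\Lambda^S)$, so the functional is a signed measure $\kappa_s$. The identity $m_\beta^S=m_s^S*\kappa_s$ holds on these functions by the local identities, and hence holds as an identity of measures. ∎

## 4. Riemann sums

**Lemma 2.** *Let $\varphi\in C_c(G_S)$ satisfy $\int\varphi\,dx=0$. Extend $\varphi$ by zero to $B_S$, and put $\Phi=\varphi\otimes1_{\Lambda^S}\in C_c(B_{\mathbb A})$. Then*
$$
I(s):=\int_{\Gamma\backslash G}\Bigl|\sum_{\gamma\in\Gamma}\Phi(\gamma y)\Bigr|\,|y|^s\,d^\times y=o\Bigl(\frac1{s-n}\Bigr)\qquad\text{as }s\downarrow n .
$$

*Proof.* Let $\Omega=\operatorname{supp}\Phi$, and let $D$ be a relatively compact Borel fundamental domain for $B$ in $B_{\mathbb A}$. For $y\in G$, the sets $\gamma y+Dy$ with $\gamma\in B$ tile $B_{\mathbb A}$, and each has volume $|y|^n$. If $\gamma\in B$ is not invertible, then $\Phi(\gamma y)=0$. So
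$$
R(y):=|y|^n\sum_{\gamma\in\Gamma}\Phi(\gamma y)=|y|^n\sum_{\gamma\in B}\Phi(\gamma y)
$$
is a Riemann sum for $\int\Phi\,dx=0$. The function $R$ is left $\Gamma$-invariant.

*(a) $R$ is bounded, and vanishes when $|y|$ is large.* Suppose $R(y)\ne0$. By invariance we may assume $y\in\Omega$. Let $M\ge1$ be the number of $\gamma\in B$ with $\gamma y\in\Omega$. The corresponding $M$ tiles lie in the fixed compact set $E=\Omega+\overline D\,\Omega$, so $M|y|^n\le\operatorname{vol}E$. Hence $|y|^n\le\operatorname{vol}E$ and $|R(y)|\le\|\Phi\|_\infty\operatorname{vol}E$.

For $r>0$, let $a_r\in G$ be the scalar equal to $r^{1/(n[K:\mathbb Q])}$ at the infinite places and to $1$ at the finite places. Then $|a_r|=r$.

*(b) For each $y\in G$, we have $R(a_ry)\to0$ as $r\to0$.* Let $N=j!$, where $j=j(r)$ tends to infinity so slowly that $Na_r\to0$ at the infinite places. Since $j!\to0$ in $\hat{\mathbb Z}$, the elements $y_r=Na_ry$ tend to $0$ in $B_{\mathbb A}$. As $N\in\Gamma$,
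$$
R(a_ry)=R(y_r)=\sum_{\gamma\in B}\int_{\gamma y_r+Dy_r}\bigl(\Phi(\gamma y_r)-\Phi(x)\bigr)\,dx .
$$
The sets $Dy_r$ shrink to $0$. So the integrands tend to $0$ uniformly, by uniform continuity of $\Phi$, and for small $r$ they vanish outside a fixed compact set. This proves (b).

The map $(r,y)\mapsto a_ry$ identifies $G$ with $\mathbb R_+^\times\times G^1$. With the matching Haar measure $dy$ on $G^1$, and with $\varepsilon=s-n$, we have
$$
\varepsilon I(s)=\int_0^\infty J(r)\,\varepsilon r^{\varepsilon-1}dr,\qquad J(r)=\int_{\Gamma\backslash G^1}|R(a_ry)|\,dy .
$$
By (a) and (F2), $J$ is bounded and vanishes beyond some $r_0$. By (b) and bounded convergence, $J(r)\to0$ as $r\to0$. Therefore
$$
\varepsilon I(s)=\int_0^{r_0^\varepsilon}J(u^{1/\varepsilon})\,du\longrightarrow0\qquad(\varepsilon\downarrow0),
$$
again by bounded convergence. ∎

## 5. Proof of Theorem B

Let $F$ be the indicator function of a $\Gamma$-invariant Borel subset of $B_{\mathbb A}$. For a finite set $S\supset S_0$, put
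$$
F_S(x)=\int_{\Lambda^S}F(x,x')\,dm_\beta^S(x')\qquad(x\in G_S).
$$
Let $\varphi$ and $\Phi$ be as in Lemma 2, and let $s>n$. Regard $z\in\Lambda^S$ as an element of $B_{\mathbb A}$ with $z_v=1$ for $v\in S$. Lemma 1 and (1) give
$$
\int_{G_S}F_S(x)\varphi(x)|x|^s\,d^\times x
=\frac1{\zeta^S(s)}\int_{\Lambda^S}\Bigl(\int_GF(yz)\,\Phi(y)\,|y|^s\,d^\times y\Bigr)d\kappa_s(z).
$$
For every $z$, the function $y\mapsto F(yz)$ is left $\Gamma$-invariant. So the inner integral equals
$$
\int_{\Gamma\backslash G}F(yz)\sum_{\gamma\in\Gamma}\Phi(\gamma y)\,|y|^s\,d^\times y,
$$
which has absolute value at most $I(s)$. Thus
$$
\Bigl|\int_{G_S}F_S(x)\varphi(x)|x|^s\,d^\times x\Bigr|\le\frac{C\,I(s)}{\zeta^S(s)} .
$$

Let $s\downarrow n$. The right side tends to $0$ by Lemma 2 and (2). Since $|x|^nd^\times x$ is an additive Haar measure, we get $\int F_S\,\varphi\,dx=0$ for every $\varphi\in C_c(G_S)$ with $\int\varphi\,dx=0$. Hence $F_S$ is almost everywhere equal to a constant $c$.

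The constant does not depend on $S$, because $F_S$ is an average of $F_{S'}$ when $S\subset S'$. So $F-c$ annihilates every $\mu_\beta$-integrable function of the form $f\otimes1_{\Lambda^S}$. As $S$ varies, these functions are dense in $L^1(\mu_\beta)$. Therefore $F=c$ almost everywhere. ∎

## 6. Proof of Theorem A

We use the standard criterion for type III₁ [CT, FM]. A nonsingular action of a countable group on $(X,\nu)$ is ergodic of type III₁ if and only if its Maharam extension
$$
g(t,x)=\Bigl(\frac{dg\nu}{d\nu}(gx)\,t,\ gx\Bigr)
$$
on $\mathbb R_+^\times\times X$ is ergodic. If the action is also essentially free, then the crossed product and its nonzero corners are factors of type III₁.

**Part 1.** By the product formula, $\gamma\in\mathrm{GL}_2(\mathbb Q)$ has constant Radon–Nikodym derivative $|\det\gamma|_\infty^\beta$. Consider the map
$$
\mathrm{GL}_2(\mathbb R)\times M_2(\mathbb A_f)\to\mathbb R_+^\times\times\mathrm{PGL}_2(\mathbb R)\times M_2(\mathbb A_f),\qquad(g,m)\mapsto(|\det g|^\beta,[g],m).
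$$
It is equivariant and carries the measure class of the source to that of the target. So the Maharam extension is a quotient of the action in Theorem B for $B=M_2(\mathbb Q)$, and is ergodic.

The von Neumann algebra of the KMS$_\beta$-state is, by its construction, a corner of
$$
L^\infty(\mathbb H\times M_2(\mathbb A_f))\rtimes\mathrm{GL}_2^+(\mathbb Q),
$$
where the measure is hyperbolic area times $\mu_{\beta,f}$ (see [LLN1, Remark 2.3]). This action is essentially free, since $m_p$ is invertible for almost every $m$.

The group $\mathrm{GL}_2^+(\mathbb Q)$ acts ergodically on $\mathrm{GL}_2^+(\mathbb R)\times M_2(\mathbb A_f)$. Indeed, if $Z$ is an invariant subset, then $Z\sqcup\operatorname{diag}(1,-1)Z$ is $\mathrm{GL}_2(\mathbb Q)$-invariant, and Theorem B applies. The Maharam extension of the action on $\mathbb H\times M_2(\mathbb A_f)$ is the quotient of this ergodic action under $(g,m)\mapsto((\det g)^\beta,g\cdot i,m)$. So the state has type III₁.

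**Part 2.** Put $H=\mathbb R_+^\times\times\mathcal G$, and define
$$
\rho\colon\mathbb A^\times\to H,\qquad\rho(a)=(|a|^\beta,\mathrm{rec}(a)).
$$
This continuous homomorphism is trivial on $K^\times$. It is onto, because $\mathrm{rec}$ is onto and is trivial on the connected group $\{a_r\}$.

An element $j\in\mathbb A_f^\times$ has Radon–Nikodym derivative $|j|^{-\beta}$. So a bounded invariant Borel function on the Maharam extension lifts to a function $f$ on $H\times\mathbb A_f$ satisfying
$$
f(h\rho(j),m)=f(h,jm)\qquad(j\in\mathbb A_f^\times).\tag{4}
$$
Define $F(x)=f(\rho(x_\infty),x_f)$ on the conull subset $K_\infty^\times\times\mathbb A_f$ of $\mathbb A$. For $k\in K^\times$, equation (4) gives
$$
F(kx)=f\bigl(\rho(k_\infty x_\infty)\rho(k_f),x_f\bigr)=F(x).
$$
By Theorem B for $B=K$, the function $F$ is almost everywhere equal to a constant $c$.

Multiplication by a finite idele preserves the class of $\mu_{\beta,f}$. By (4) and Fubini's theorem,
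$$
f(\rho(a),m)=F(a_\infty,a_fm)=c
$$
for almost all $(a,m)\in\mathbb A^\times\times\mathbb A_f$. As $\rho$ is a continuous surjective homomorphism, it carries the Haar measure class to the Haar measure class. Hence $f=c$ almost everywhere, and the action is ergodic of type III₁.

The action is essentially free, because almost every $m$ has all its coordinates nonzero. The von Neumann algebra of the KMS$_\beta$-state is by construction a corner of its crossed product, so it is a factor of type III₁. ∎
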